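\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs}

\title{The Critical Biconical Model at Order $1/N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The critical biconical model is a conformal field theory with $O(N)\times\mathbb Z_2$ symmetry whose thermal state is ordered at every temperature. Its large-$N$ data have so far been known to order $1/N$. We extend them to order $1/N^2$ in closed form for $3\le d<4$. We obtain the beta function of the coupling between the two sectors, the correction $\alpha_1$ to its critical value, both field anomalous dimensions, the three relevant scaling exponents, and the leading irrelevant one. This also fixes the temperature dependence of the order parameter to the same accuracy. In $2+1$ dimensions we find $\alpha_1=0$, and all six exponents coincide through order $1/N^2$ with exponents of the $O(N+1)$ model, which has no thermal order. The results reproduce the $\epsilon$-expansion and remove most of the gap between the large-$N$ and FRG values of $\gamma_\chi$ and $\theta_3$ in $d=3.5$.}

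\begin{document}
\maketitle

\section{Introduction}

Heating a system usually restores its symmetries. Weinberg showed that a scalar field theory can do the opposite over a range of temperatures~\cite{Weinberg}, but only a UV-complete theory can tell whether order survives as $T\to\infty$. Conformal field theories (CFTs) are a natural place to look, because all their nonzero temperatures are equivalent.

The biconical fixed point, long familiar from multicritical phenomena~\cite{KNF,CPV}, was found to have such thermal order in $d=4-\epsilon$~\cite{Chai}. Its $O(N)\times\mathbb Z_2$ version was then studied in $2+1$ dimensions with the Functional Renormalization Group (FRG)~\cite{HRS} and at large $N$~\cite{KP}. Smolkin and Yung~\cite{SY} showed that these constructions describe one CFT, and computed its exponents to order $1/N$ for $3\le d<4$. Recent work has extended the mechanism to several scalars~\cite{CHRS}, to time reversal~\cite{SYT} and to superfluids~\cite{HCHS}. Other examples have appeared in three~\cite{SYS} and four~\cite{Bajc,HS} dimensions.

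To our knowledge, all large-$N$ treatments of the biconical fixed point stop at order $1/N$ in the beta functions. The coupling $\alpha$ between the two sectors is marginal at leading order (LO), so this next-to-leading order (NLO) fixes only the first term of
\begin{equation}
\alpha=-\tfrac12(d-1)(d-2)+\frac{\alpha_1}{N}+\dots .
\end{equation}
The coefficient $\alpha_1$ enters the NLO effective potential. Finding it takes a next-to-next-to-leading order (NNLO) calculation, which was left open in~\cite{SY}.

In this paper we carry out that calculation. We regard the $\mathbb Z_2$-odd field as a probe of the critical $O(N)$ model, whose two- and three-point functions are known~\cite{VPH,GS}. Only one coefficient of the beta function involves the connected four-point function. We fix it by requiring a zero at the point of enhanced symmetry, a device that Komargodski and Popov used at order $1/N$~\cite{KP}. Three two-loop diagrams remain. The main results are the beta function \eqref{beta}, the critical coupling \eqref{x1}--\eqref{alpha1}, the exponents \eqref{exps}, and their three-dimensional values \eqref{d3}. The derivation is perturbative in $1/N$, as in~\cite{KP,SY}.

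Section~\ref{sec:model} defines the model and states the published results that we use. Sections~\ref{sec:NLO} and~\ref{sec:NNLO} compute the self-energy at NLO and NNLO. Section~\ref{sec:beta} derives the beta function and the exponents, and tests them. Section~\ref{sec:PSSB} describes the consequences for thermal order, and Section~\ref{sec:disc} lists what remains open.

\section{The Biconical Model}\label{sec:model}

With a Hubbard--Stratonovich field $\sigma$, the infrared action is~\cite{KP,SY}
\begin{equation}\label{action}
S=\int d^dz\left[\frac12(\partial\phi)^2+\frac12(\partial\chi)^2+\frac12\sigma(\phi^2+\alpha\chi^2)+\delta_{d,3}\,\frac{g}{6!N^2}\chi^6\right],
\end{equation}
where $\phi$ has $N$ components. The relevant operators $\chi^2$, $\sigma$ and $\chi^4$ are tuned away. Their scaling exponents are
\begin{equation}
\theta_1=2-\gamma_{\chi^2},\qquad \theta_2=d-2-\gamma_\sigma,\qquad \theta_3=4-d-\gamma_{\chi^4},
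\end{equation}
and $\omega$ denotes the slope of the beta function of $\alpha$. Power divergences are dropped by analytic continuation in $d$. We postpone the sextic term to Section~\ref{sec:d3}.

Beyond leading order, $\alpha$ depends on the scheme. We therefore work with the coupling $x$ defined by
\begin{equation}\label{xdef}
\gamma_\chi=x^2\gamma_\phi,\qquad x=\alpha+O(N^{-1}).
\end{equation}
Its value at a fixed point is universal, and $x=1$ at the $O(N+1)$ point.

Throughout, $\mu=d/2$ and
\begin{equation}
\begin{gathered}
e_0=\frac{\mu+1}{\mu},\quad e_1=\frac1{\mu-1},\quad e_2=\frac1{\mu-2},\quad r=\mu e_2,\quad f=e_1+e_2-1,\\
Q=\frac{(d-1)(d-2)}2,\qquad q=Q-1=\mu(2\mu-3),\\
\gamma=\frac{\gamma_1}N,\qquad \gamma_1=\frac{2(2-\mu)\Gamma(2\mu-2)}{\Gamma(\mu-1)^2\,\Gamma(2-\mu)\,\Gamma(\mu+1)} .
\end{gathered}
\end{equation}
We also need the functions
\begin{equation}
\begin{aligned}
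R_0&=\psi(2\mu-2)+\psi(2-\mu)-\psi(\mu-2)-\psi(2),\qquad R_1=\psi'(\mu-1)-\psi'(1),\\
\Omega&=6\psi'(\mu-1)-\psi'(2\mu-3)-\psi'(1)-H\,(H+2\pi\cot\pi\mu),
\end{aligned}
\end{equation}
where $H=\psi(2\mu-3)-\psi(1)$.

\subsection{Data of the critical $O(N)$ model}

Bars denote anomalous dimensions in the $O(N)$ model without $\chi$. We write $\Delta=2+\bar\gamma_\sigma\equiv2-\delta$ and rescale $\sigma$ so that
\begin{equation}\label{corr}
\langle\sigma(z)\sigma(0)\rangle=\left(\frac2{|z|}\right)^{2\Delta},\qquad
\langle\sigma(z_1)\sigma(z_2)\sigma(z_3)\rangle=c\prod_{i<j}\left(\frac2{|z_{ij}|}\right)^{\Delta}.
\end{equation}
Thus $c$ is the normalized OPE coefficient. Vasil'ev, Pis'mak and Honkonen~\cite{VPH} computed the two anomalous dimensions, and Goykhman and Smolkin~\cite{GS} computed $c$. Up to relative order $N^{-2}$,
\begin{equation}\label{input}
\begin{gathered}
\bar\gamma_\phi=\gamma(1+E\gamma),\qquad \bar\gamma_\sigma=4e_2\bar\gamma_\phi\,(Q+P_0\gamma),\\
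c=-2(2\mu-3)\,e_2\sqrt{\mu(\mu-1)\bar\gamma_\phi}\;(1+F\gamma),
\end{gathered}
\end{equation}
with $P_0=qF+P_1$ and
\begin{align}
E={}&-2(Q+1)e_2R_0+2e_2^2-9e_2-4\mu-4+e_1+\frac1\mu,\\
F={}&(4Q-2)e_2R_0-9\mu(\mu-1)e_2R_1+2q(\mu-1)e_2^2\,\Omega-\frac{6Qe_2}{2\mu-3}\nonumber\\
&-13e_2^2-\frac{51}2e_2-4\mu-4+\frac52e_1-\frac1{2\mu},\label{F}\\
P_1={}&-6\mu^2(\mu-1)^2e_2R_1+4e_2^2+32e_2+12\mu^3-6\mu^2+7\mu+\frac{31}2-\frac{e_1}2 .\label{P1}
\end{align}
Appendix~\ref{app:data} shows how the published results are brought to this form.

\section{The Self-Energy at NLO in $1/N$}\label{sec:NLO}

We first omit closed $\chi$ loops. The field $\chi$ then propagates in a random potential $y_0\sigma$, with $y_0=O(N^{-1/2})$, whose correlators are those of the $O(N)$ model. A connected $k$-point function of $\sigma$ is $O(N^{1-k/2})$.

To renormalize the operator $\chi^2$, we give $\chi$ a mass $m$. To renormalize the vertex, we insert $\sigma$ at infinity, as in the background field method of~\cite{GRS}. This insertion produces a constant $\langle\sigma\rangle=s$. By \eqref{corr}, it also changes the connected two-point function to
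\begin{equation}\label{Ds}
(2/|z|)^{2\Delta}+cs\,(2/|z|)^{\Delta}.
\end{equation}
To first order in $m^2$ and $s$, the inverse propagator of $\chi$ is
\begin{equation}
p^2\,\Gamma_p+\tilde m^2\,\Gamma_m+y_0s\,\Gamma_c,\qquad \tilde m^2=m^2+y_0s .
\end{equation}
The vertex function is $\Gamma_s=\Gamma_m+\Gamma_c$. At tree level $\Gamma_p=\Gamma_m=1$ and $\Gamma_c=0$. A self-energy diagram with $k$ vertices on the $\chi$ line carries the factor $-(-y_0)^k$.

If a line $p^{-2b}$ is multiplied by $(2/|z|)^{2\nu}$ in position space, it becomes $L(b,\nu)\,p^{2(\nu-b)}$, where
\begin{equation}
L(b,\nu)=\frac{G(b)}{G(b-\nu)},\qquad G(b)=\frac{\Gamma(\mu-b)}{\Gamma(b)} .
\end{equation}
The one-loop self-energy is therefore
\begin{equation}\label{one}
\begin{gathered}
\Sigma^{(1)}=\Sigma_p\,p^{2-2\delta}+\tilde m^2\Sigma_m\,p^{-2\delta}+y_0s\,\Sigma_c\,p^{-\delta},\\
\Sigma_p=-y_0^2L(1,\Delta),\qquad \Sigma_m=y_0^2L(2,\Delta),\qquad \Sigma_c=-cy_0L(1,\tfrac\Delta2).
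\end{gathered}
\end{equation}
The anomalous dimension $\delta=O(N^{-1})$ acts as the regulator. For $\xi=O(\delta)$, and up to relative order $\delta^2$,
\begin{equation}\label{Ls}
\begin{gathered}
L(1+\xi,\Delta)=-\frac{1+e_0(\xi+\delta)+e_1\xi}{\mu(\mu-1)(\xi+\delta)},\qquad
L(2+\xi,\Delta)=\frac{e_1e_2(1+f\xi)}{\xi+\delta},\\
L(1+\xi,\tfrac\Delta2)=\frac{e_1(1+e_1\xi)}{\xi+\delta/2},\quad
L(2,\tfrac\Delta2)=e_2\left(1-\frac{e_1\delta}2\right),\quad
L(\delta,\tfrac\Delta2)=-\frac{2+3e_0\delta}{3\mu}.
\end{gathered}
\end{equation}
We have left out a factor $e^{K\delta}$ in the first line and $e^{K\delta/2}$ in the second, where $K=\psi(\mu)+\psi(1)$. These factors are absorbed in
\begin{equation}
\hat y=y_0\,p^{-\delta}e^{K\delta/2},\qquad \hat w=\frac{\hat y^2}{\mu(\mu-1)},\qquad \hat u=\frac{c\,\hat y}{\mu-1}.
\end{equation}
Both $\hat w$ and $\hat u$ are $O(N^{-1})$. Equation \eqref{one} becomes
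\begin{equation}\label{oneloop}
\Gamma_p=1+\frac{\hat w}\delta(1+e_0\delta),\qquad \Gamma_m=1+\frac{r\hat w}\delta,\qquad \Gamma_c=-\frac{2\hat u}\delta .
\end{equation}
Let $y,w,u$ be the corresponding renormalized couplings. Then
\begin{equation}\label{NLO}
\gamma_\chi=w,\qquad \gamma_{\chi^2}=-4e_2w,\qquad \beta_y/y=\bar\gamma_\sigma-4e_2w+2u .
\end{equation}
With $w=\gamma\alpha^2$ and $u=-2qe_2\gamma\alpha$, this gives the known result $\beta_\alpha=4e_2\gamma\,\alpha(1-\alpha)(\alpha+Q)$~\cite{KP,SY}.

\subsection{Closed $\chi$ loops}\label{sec:loops}

A diagram of order $N^{-2}$ with a closed $\chi$ loop is an NLO diagram in which one $\phi$ loop has been replaced by a $\chi$ loop. It is therefore enough to give each loop with $k$ vertices the weight $p_k=N+\alpha^k$ in the NLO formulas. These are the diagrams of the model with two large ranks studied in~\cite{CRSS}.

Let $t=\mathrm{diag}(t_\phi,t_\chi)=\mathrm{diag}(1,\alpha)$. The $\sigma$ propagator is proportional to $1/p_2$ and the cubic $\sigma$ vertex to $p_3$. On an open line of type $i$ we thus have
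\begin{equation}\label{wi}
w_i=\gamma_1\frac{t_i^2}{p_2},\qquad u_i=-2qe_2\gamma_1\frac{t_i\,p_3}{p_2^2}.
\end{equation}
Here $\gamma_i=w_i$, and $\beta_\alpha/\alpha$ is the difference of $-4e_2w_i+2u_i$ between the two lines. At a fixed point $\gamma_\sigma=4e_2w_\phi-2u_\phi$. Expanding in $1/N$, the closed loops add
\begin{equation}\label{loops}
\begin{gathered}
\gamma_\phi:\ -\frac\gamma N\alpha^2,\qquad\qquad
\gamma_\sigma:\ 4e_2\frac\gamma N\alpha^2\,[q(\alpha-2)-1],\\
\beta_\alpha:\ 4e_2\frac\gamma N\,\alpha^3(1-\alpha)\,[(Q-2)\alpha-2Q+1].
\end{gathered}
\end{equation}

A loop can also pass through a composite operator. Consider a mass matrix $X=\mathrm{diag}(X_\phi,X_\chi)$. The direction $X=t$ is a shift of $\sigma$, so the physical deformation is the class $[X]=X_\chi-\alpha X_\phi$. Inserting $X$ in the bubble of the $\sigma$ propagator replaces one factor of $t$ in $p_3$ by $X$. The anomalous dimension matrix therefore acts as
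\begin{equation}
X_i\ \mapsto\ -4e_2w_iX_i-4qe_2\gamma_1\,\frac{t_i^2\,\mathrm{tr}(Xt^2)}{p_2^2}.
\end{equation}
Taking $X=\mathrm{diag}(0,1)$ and passing to the class, we find that $\gamma_{\chi^2}$ gains
\begin{equation}\label{loop2}
-4qe_2\frac\gamma N\,\alpha^3(\alpha-1)
\end{equation}
in addition to $-4e_2\gamma_\chi$.

Finally, suppose that the operator has a third leg. By \eqref{oneloop}, the exchange of $\sigma$ between two legs of types $i,j$ contributes $-2r\gamma\,t_it_j$. Before the exchange, the bubble chain dresses a pair of $\chi$ legs into $X'=X-t\,\mathrm{tr}(Xt)/p_2$. The exchange multiplies $X'$ by $t$, and
\begin{equation}
[X't]=\alpha+\frac{\alpha^2(1-\alpha)}{p_2}.
\end{equation}
There are two legs to which $\sigma$ can attach, and three ways to choose the pair among three legs. Each triple of legs thus contributes
\begin{equation}\label{loop3}
\tau_{\rm loop}=12r\frac\gamma N\,\alpha^3(\alpha-1).
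\end{equation}

\section{The Self-Energy at NNLO in $1/N$}\label{sec:NNLO}

We return to diagrams without closed $\chi$ loops. At order $N^{-2}$ there are three new ones. The rainbow and crossed diagrams contain two $\sigma$ propagators \eqref{Ds}. The triangle diagram contains the three-point function. Corrections to the $\sigma$ correlators themselves are already included in $\Delta$ and $c$.

The rainbow diagram is obtained by inserting $-\Sigma^{(1)}(k)/(k^2+\tilde m^2)^2$ in the one-loop diagram:
\begin{multline}
\Sigma_{\rm rb}=y_0^2\Big[\Sigma_pL(1+\delta,\Delta)\,p^{2-4\delta}+\tilde m^2(\Sigma_m-2\Sigma_p)L(2+\delta,\Delta)\,p^{-4\delta}\\
+s\Big(y_0\Sigma_cL(2+\tfrac\delta2,\Delta)+c\,\Sigma_pL(1+\delta,\tfrac\Delta2)\Big)p^{-3\delta}\Big].
\end{multline}
In the triangle diagram, two of the three factors in \eqref{corr} run parallel to the two $\chi$ propagators, and the third joins the endpoints. Hence
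\begin{equation}
\Sigma_{\rm tr}=cy_0^3L(1,\tfrac\Delta2)\Big[L(1,\tfrac\Delta2)L(\delta,\tfrac\Delta2)\,p^2-2\tilde m^2L(2,\tfrac\Delta2)L(1+\delta,\tfrac\Delta2)\Big]p^{-3\delta}.
\end{equation}
The crossed diagram is evaluated in Appendix~\ref{app:crossed}. Table~\ref{tab:graphs} collects the poles of all three.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
Diagram & Term & $\delta^2\times{}$contribution\\
\midrule
rainbow & $\Gamma_p$ & $-\frac12\hat w^2\,[1+(3e_0+e_1)\delta]$\\
 & $\Gamma_m$ & $-\frac12r\hat w^2\,[(2-r)(1+f\delta)+2e_0\delta]$\\
 & $\Gamma_c$ & $\frac23\hat u\hat w\,[1+(e_0+e_1)\delta-r(2+f\delta)]$\\
\midrule
crossed & $\Gamma_p$ & $r\hat w^2\,[1+(2e_0+\frac12-\frac12e_2)\delta]$\\
 & $\Gamma_m$ & $r^2\hat w^2\,[1+(e_1+\frac12+\frac12e_2)\delta]$\\
 & $\Gamma_c$ & $-\frac43r\hat u\hat w\,[1+(1+e_1-e_2)\delta]$\\
\midrule
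triangle & $\Gamma_p$ & $-\frac83\hat u\hat w\,[1+\frac32e_0\delta]$\\
 & $\Gamma_m$ & $-\frac83r\hat u\hat w\,[1+\frac12e_1\delta]$\\
\bottomrule
\end{tabular}
\caption{Double and simple poles of the diagrams of order $N^{-2}$.}
\label{tab:graphs}
\end{table}

The table has no entry for the contribution of the triangle to $\Gamma_c$. There the background enters through the connected four-point function of $\sigma$. This contribution is proportional to $y^2$, so it affects only the coefficient of $y^3$ in $\beta_y$, and we will not need its value. Every other appearance of a connected four-point or higher function is $O(N^{-3})$.

\subsection{Renormalization}

We use minimal subtraction in $\delta$. Finiteness of $\hat y\,\Gamma_s/\Gamma_p$ requires
\begin{equation}\label{yhat}
\hat y=y\left(1-\frac{(r-1)w-2u}{\delta}+\dots\right).
\end{equation}
Let $[\,\cdot\,]_1$ denote the residue of the simple pole after this substitution. The RG functions are
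\begin{equation}
\gamma_\chi=\tfrac12y\partial_y[\ln\Gamma_p]_1,\quad
\gamma_{\chi^2}=-y\partial_y\Big[\ln\frac{\Gamma_m}{\Gamma_p}\Big]_1,\quad
\frac{\beta_y}y=-\delta-y\partial_y\Big[\ln\frac{\Gamma_s}{\Gamma_p}\Big]_1 .
\end{equation}
The double poles in Table~\ref{tab:graphs} are exactly those required by \eqref{yhat}. We simplify the residues with $e_1e_2=e_2-e_1$ and $r=1+2e_2$, and find
\begin{align}
[\ln\Gamma_p]_1&=w+\tfrac12aw^2,\qquad a=-2e_2^2+e_2-e_1-\tfrac1\mu,\label{a}\\
[\ln\Gamma_m]_1&=rw+\left(4e_2^3+8e_2^2-3e_2+\tfrac52e_1\right)w^2-\tfrac43re_1\,uw,\\
[\ln(\Gamma_s/\Gamma_m)]_1&=-2u+\tfrac23\left(2e_2^2-7e_2+4e_1+\tfrac1\mu\right)uw+O(w/N).
\end{align}
It follows that
\begin{align}
\gamma_\chi&=w+aw^2,\label{gchi}\\
\gamma_{\chi^2}&=-4e_2w-4e_2P_3\,w^2+4re_1\,uw,\label{gm}\\
\beta_y/y&=\bar\gamma_\sigma+2u-4e_2w\,[1+O(N^{-1})]+b\,uw-4e_2P_3\,w^2,\label{by}
\end{align}
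where
\begin{equation}\label{P3}
P_3=4e_2^2+9e_2-3e_1-\frac1\mu,\qquad b=-4e_2^2+22e_2-12e_1-\frac2\mu .
\end{equation}

\section{Beta Functions}\label{sec:beta}

By \eqref{xdef} and \eqref{gchi}, $x$ is proportional to $y(1+\frac12aw)$, so $\beta_x/x=(1+aw)\beta_y/y$. From \eqref{input},
\begin{equation}
u\,(1+\tfrac12aw)=-2qe_2\bar\gamma_\phi(1+F\gamma)\,x .
\end{equation}
Equation \eqref{by} then takes the form
\begin{equation}\label{pre}
\frac{\beta_x}{4e_2\bar\gamma_\phi\,x}=Q+P_0\gamma-q(1+F\gamma)\,x-(1+k\gamma)\,x^2-\frac q2(a+b)\gamma\,x^3-P_3\gamma\,x^4,
\end{equation}
where $k$ is the one coefficient that we have not computed.

When $\alpha=1$, an open $\chi$ line has the same diagrams as an open $\phi$ line of the $O(N)$ model. Its correlators are then scale invariant with $\gamma_\chi=\bar\gamma_\phi$. Hence \eqref{pre} must vanish at $x=1$, and this determines $k$. Dividing by $1-x$ and adding the closed loops \eqref{loops}, we arrive at
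\begin{equation}\label{beta}
\boxed{\begin{aligned}
\beta_x&=4e_2\bar\gamma_\phi\;x(1-x)\,\mathcal P(x)+O(N^{-3}),\\
\mathcal P(x)&=Q+x+\gamma\left(P_0+P_1x+P_2x^2+P_3x^3\right)+\frac{x^2}N\,[(Q-2)x-2Q+1].
\end{aligned}}
\end{equation}
The coefficients $P_0$, $P_1$ and $P_3$ were given above, and
\begin{equation}
P_2=P_3+\frac q2(a+b)=P_3-\frac q2\left(6e_2^2-23e_2+13e_1+\frac3\mu\right).
\end{equation}

The biconical fixed point is the zero of $\mathcal P$ near $-Q$. It lies at $x_*=-Q+x_1/N$, with
\begin{equation}\label{x1}
x_1=Q^2(Q^2-1)+q\gamma_1\left[P_1-F+Q^2\left(7e_2^2-\frac52e_2+\frac72e_1+\frac1{2\mu}\right)\right].
\end{equation}
Appendix~\ref{app:scheme} converts this to the cutoff scheme of the effective potential in~\cite{SY}:
\begin{equation}\label{alpha1}
\boxed{\ \alpha_1=x_1+\frac{\gamma_1}2\,Q(Q^2-1)\left(2e_2^2-e_2+e_1+\frac1\mu\right).\ }
\end{equation}

\subsection{Scaling exponents}

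The dimensions of $\phi$, $\chi$, $\sigma$ and $\chi^2$ follow from \eqref{xdef}, \eqref{loops}, \eqref{loop2} and \eqref{gm}. For $\chi^4$, note that a connected diagram linking four legs of an operator is $O(N^{-3})$. Counting single legs, pairs and triples gives
\begin{equation}
\gamma_{\chi^4}=4\gamma_\chi+6(\gamma_{\chi^2}-2\gamma_\chi)+4\tau .
\end{equation}
The three-leg term $\tau$ has a part with open lines only, computed in Appendix~\ref{app:triple}, and the part \eqref{loop3}. In $d=3$ there is also a sunset diagram, in which three legs meet the sextic vertex. Altogether,
\begin{equation}\label{tau}
\tau=12r^2\gamma^2x^3\,[(\mu-1)R_1-e_1x]+12r\frac\gamma N\,x^3(x-1)+\delta_{d,3}\,\frac g{96\pi^2N^2}.
\end{equation}
Up to terms of order $N^{-3}$, the critical biconical model therefore has
\begin{equation}\label{exps}
\boxed{\begin{aligned}
\gamma_\phi&=\gamma\left(1+E\gamma-\frac{Q^2}N\right),\qquad
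\gamma_\chi=Q^2\gamma_\phi\left(1-\frac{2x_1}{QN}\right),\\
\theta_1&=2+4e_2\gamma_\chi-\gamma^2(AQ^4-BQ^3)+4qe_2\frac\gamma N\,Q^3(Q+1),\\
\theta_2&=d-2-\bar\gamma_\sigma+4e_2\frac\gamma N\,Q^2(Q^2+Q-1),\\
\theta_3&=4-d-6(2-\theta_1)+8\gamma_\chi-4\tau\big|_{x=-Q},\\
\omega&=4e_2\bar\gamma_\phi\,x_*(1-x_*)\,\mathcal P'(x_*).
\end{aligned}}
\end{equation}
Here $A$ and $B$ come from writing \eqref{gm} as $\gamma_{\chi^2}=-4e_2\gamma_\chi+\gamma^2(Ax^4+Bx^3)$:
\begin{equation}
A=-24e_2^3-32e_2^2+8e_2-8e_1,\qquad B=-8qre_1e_2 .
\end{equation}

The slope of \eqref{beta} at $x=1$, without the closed loops, is an exponent of the $O(N)$ model itself. It gives the dimension $d+\omega_{4,2}$ of the traceless operator $\sigma\phi^{(a}\phi^{b)}$:
\begin{equation}\label{w42}
\omega_{4,2}=-4e_2\bar\gamma_\phi\,[Q+1+\gamma(P_0+P_1+P_2+P_3)].
\end{equation}
We have not found the $1/N^2$ term of this exponent in the literature.

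\subsection{$d=3$ and the $\chi^6$ term}\label{sec:d3}

In $d=3$ the sextic coupling flows to $g=15360$ at the biconical point and to $g=0$ at the $O(N+1)$ point~\cite{KP,SY}. One sextic vertex already costs $N^{-2}$. At this order its only logarithmic contribution to the quantities above is the sunset in \eqref{tau}, so the leading value of $g$ suffices.

Two operator mixings are special to $d=3$. Neither affects \eqref{exps}:
\begin{enumerate}
\item The entries $\partial_x\beta_g=O(N^{-1})$ and $\partial_g\beta_x=O(N^{-3})$ mix $x$ with $g$.
\item The operators $\sigma$ and $\chi^4$ mix. For unit-normalized operators, the entry $\sigma\to\chi^4$ is $O(N^{-5/2})$, as follows from the beta function of the quartic coupling in~\cite{SY}. The reverse entry needs three cubic vertices, so it is at most $O(N^{-3/2})$.
\end{enumerate}
In each case the diagonal entries differ at order $N^{-1}$, and the product of the off-diagonal entries is $O(N^{-4})$. The eigenvalues therefore shift only at order $N^{-3}$.

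As $d\to3$, we have $\Omega\simeq-2/(d-3)^2$, and the two poles in \eqref{F} cancel. Thus $F$ stays finite while $q\to0$. This is the vanishing of $c$ through order $N^{-3/2}$ found in~\cite{GS}. We obtain $P_0=P_1=4+\frac94\pi^2$, $P_2=P_3=-\frac{26}3$ and $B=0$, so that
\begin{equation}
\beta_x=-8\bar\gamma_\phi\,x(1-x^2)\left[1+\Big(4+\frac{9\pi^2}4\Big)\gamma-\Big(\frac{26}3\gamma+\frac1N\Big)x^2\right],\qquad \gamma=\frac4{3\pi^2N}.
\end{equation}
The beta function is odd in $x$. Consequently
\begin{equation}
x_1=\alpha_1=0\qquad(d=3).
\end{equation}

The functions $\gamma_\phi$, $\gamma_\chi$, $\gamma_\sigma$ and $\gamma_{\chi^2}$ are even in $x$. The three-leg term becomes even once the sextic coupling is shifted to $\tilde g=g+7680x^3$:
\begin{equation}
N^2\tau=\frac{\tilde g}{96\pi^2}-\left(\frac{48}{\pi^2}+\frac{384}{\pi^4}\right)x^4 .
\end{equation}
The same shift makes the NLO sextic beta function of~\cite{KP,SY} even,
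\begin{equation}
\beta_{\tilde g}=\frac{128x^2}{\pi^2N}\left[\tilde g-1920\,(x^4+3x^2)\right],
\end{equation}
and both fixed points have $\tilde g=7680$.

The reflection $(x,\tilde g)\to(-x,\tilde g)$ therefore maps the $O(N+1)$ fixed point to the biconical one and preserves all six exponents through order $1/N^2$. The operators $\chi^2$, $\chi^4$ and $\sigma\chi^2$ correspond to the traceless tensors $\phi^{(a}\phi^{b)}$, $\phi^{(a}\phi^b\phi^c\phi^{d)}$ and $\sigma\phi^{(a}\phi^{b)}$. With $N'=N+1$,
\begin{equation}\label{d3}
\boxed{\begin{aligned}
\gamma_\phi=\gamma_\chi&=\frac4{3\pi^2N'}-\frac{256}{27\pi^4N'^2},\\
\theta_1&=2-\frac{32}{3\pi^2N'}+\frac{512}{27\pi^4N'^2},\\
\theta_2&=1+\frac{32}{3\pi^2N'}+\frac{32(27\pi^2-16)}{27\pi^4N'^2},\\
\theta_3&=1-\frac{160}{3\pi^2N'}+\frac{128(332-27\pi^2)}{27\pi^4N'^2},\\
\omega&=\frac{64}{3\pi^2N'}+\frac{64(9\pi^2-40)}{9\pi^4N'^2}.
\end{aligned}}
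\end{equation}

\subsection{The $d\to4$ limit}

For $d=4-\epsilon$ with $\epsilon\to0$, we have $Q\to3$, $\gamma_1e_2^2\to1$, and
\begin{equation}
\gamma_1\,(E,F,P_0,P_1,P_2,P_3)\to(-14,\,7,\,18,\,4,\,-2,\,4).
\end{equation}
Equations \eqref{x1} and \eqref{alpha1} give $x_1=192$ and $\alpha_1=216$. This is the value needed to reproduce the term $432\chi^2(\phi^2-3\chi^2)$ of the weak-coupling potential, the one term that could not be matched in~\cite{SY}. The exponents become
\begin{equation}\label{d4}
\begin{gathered}
\gamma_\phi=\frac{\epsilon^2}{4N}\Big(1-\frac{23}N\Big),\qquad
\gamma_\chi=\frac{9\epsilon^2}{4N}\Big(1-\frac{151}N\Big),\qquad
\omega=\frac{24\epsilon}N\Big(1+\frac{55}N\Big),\\
\theta_1=2-\frac{18\epsilon}N+\frac{1314\epsilon}{N^2},\qquad
\theta_2=2-\epsilon+\frac{6\epsilon}N-\frac{246\epsilon}{N^2},\\
\theta_3=\epsilon-\frac{108\epsilon}N+\frac{13068\epsilon}{N^2}.
\end{gathered}
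\end{equation}

These can be compared with the one-loop fixed point of the quartic theory~\cite{Chai,SY}. In units of $16\pi^2\epsilon$, it lies at
\begin{equation}
\lambda_\phi=1-\frac{17}N+\frac{1585}{N^2},\qquad \lambda_{\phi\chi}=-3+\frac{267}N,\qquad \lambda_\chi=9-\frac{873}N .
\end{equation}
The field anomalous dimensions are $\epsilon^2/4N^2$ times $(N+2)\lambda_\phi^2+\lambda_{\phi\chi}^2$ and $N\lambda_{\phi\chi}^2+3\lambda_\chi^2$. The mass anomalous dimension matrix has eigenvalues $\epsilon(1-6/N+246/N^2)$ and $\epsilon(18/N-1314/N^2)$. The stability matrix of the quartic couplings has eigenvalues $\epsilon$, $\omega$ and $-\theta_3$. Its trace is $\epsilon(132/N-11748/N^2)$ and its determinant is $-24\epsilon^3(1-53/N)/N$. All of these agree with \eqref{d4}.

\subsection{Further checks}

The following results were not used in the derivation.
\begin{enumerate}
\item At $x=1$, the difference $\gamma_{\chi^2}-2\gamma_\chi$ has the $N^{-2}$ term $(A+B-2rE)\gamma^2$. This equals
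\begin{equation*}
4\gamma^2\left[(2\mu+5+14e_2+8e_2^2)R_0+2\mu+2+e_2-8e_2^2-8e_2^3+\tfrac12e_1\right],
\end{equation*}
which is Gracey's result for the crossover operator in general dimension~\cite{Gracey}.

\item Expanding \eqref{w42} gives $\omega_{4,2}=(8\epsilon-7\epsilon^2)/N-(64\epsilon-100\epsilon^2)/N^2$. This agrees with the two-loop result~\cite{CPV}
\begin{equation*}
\omega_{4,2}=\frac{8\epsilon}{N+8}-\frac{7N^2+68N+336}{(N+8)^3}\,\epsilon^2 .
\end{equation*}

\item Our formulas continue to $d=6$, where they must match the cubic theory of~\cite{FGKT}. Let $y$ be the coupling on the open line and $g_2$ the $\sigma^3$ coupling, both in units of $(4\pi)^{3/2}$. The two-loop functions contain
\begin{equation*}
\gamma_\chi\supset\frac{y^2}6\Big(1+\frac23g_2y+\frac{13}{36}y^2\Big),\qquad
\frac{\beta_y}y\supset-g_2y-\frac23y^2-\frac56g_2y^3-\frac{67}{54}y^4 .
\end{equation*}
Passing to the coupling \eqref{xdef} gives $a+b=\frac{19}2$ and $P_3=\frac{67}6$. These are the values of \eqref{a} and \eqref{P3} at $\mu=3$.
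\end{enumerate}

Table~\ref{tab:FRG} evaluates \eqref{exps} at the two points for which FRG values are quoted in~\cite{SY}. In $d=3.5$, the new terms remove most of the discrepancy in $\gamma_\chi$ and $\theta_3$. Smaller differences remain in $\gamma_\phi$ and $\theta_1$. Exact agreement is not expected, since the FRG is truncated.

\begin{table}[t]
\centering
\begin{tabular}{cccccccc}
\toprule
$d$ & $N$ & Method & $\gamma_\phi$ & $\gamma_\chi$ & $\theta_1$ & $\theta_2$ & $\theta_3$\\
\midrule
3 & 100 & NLO & 0.00135 & 0.00135 & 1.989 & 1.011 & 0.946\\
 & & NNLO & 0.00133 & 0.00133 & 1.989 & 1.011 & 0.947\\
 & & FRG & 0.00121 & 0.00121 & 1.992 & 1.010 & 0.947\\
\midrule
3.5 & 200 & NLO & 0.00025 & 0.00089 & 1.986 & 1.508 & 0.422\\
 & & NNLO & 0.00024 & 0.00073 & 1.987 & 1.507 & 0.439\\
 & & FRG & 0.00027 & 0.00070 & 1.993 & 1.506 & 0.442\\
\bottomrule
\end{tabular}
\caption{The NLO and FRG rows are taken from~\cite{SY}. The NNLO rows evaluate \eqref{exps}, expanded in $1/N$. In $d=3.5$ the ingredients are $\gamma_1=0.05060$, $E=-114.24$, $F=142.87$, $P_1=46.10$ and $x_1=24.32$, and $\alpha_1=28.8$.}
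\label{tab:FRG}
\end{table}

\section{Persistent Spontaneous Symmetry Breaking}\label{sec:PSSB}

Scale invariance requires $\langle\chi\rangle_T=a_\chi T^{\frac d2-1+\gamma_\chi}$, and it was shown in~\cite{KP,SY} that $a_\chi\ne0$ at large $N$. Equation \eqref{exps} fixes this power law through order $1/N^2$. In $2+1$ dimensions,
\begin{equation}
\langle\chi\rangle_T\propto T^{\Delta_\chi},\qquad
\Delta_\chi=\frac12+\frac4{3\pi^2(N+1)}-\frac{256}{27\pi^4(N+1)^2}+O(N^{-3}).
\end{equation}
A deformation by $\frac12m^2\chi^2$ with $m^2>0$ disorders $\chi$ at $T=0$. Order then sets in upon heating, at $T_c\propto(m^2)^{1/\theta_1}$. This exponent is now known to the same accuracy.

The reflection of Section~\ref{sec:d3} also explains why two theories with the same exponents behave oppositely when heated. It reverses the sign of $\sigma$ as seen by $\chi$. In the vacuum, $\langle\sigma\rangle=0$ and $c$ vanishes to this order, so the exponents do not change. At $T>0$, however, the $O(N)$ sector has $\langle\sigma\rangle=4T^2\,\mathrm{arcsinh}^2\frac12$ at leading order, and the squared thermal mass of $\chi$ at the origin is $\alpha\langle\sigma\rangle$. It is positive in the $O(N+1)$ model and negative in the biconical model.

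The exponents \eqref{d3} therefore cannot distinguish the two fixed points unless they are measured to better than order $N^{-2}$. A mixed operator does distinguish them. The exchange term of Section~\ref{sec:loops} gives $\Delta_{\phi\chi}=1+(2+6\alpha)\gamma$, which is $1+8\gamma$ at one fixed point and $1-4\gamma$ at the other.

\section{Discussion}\label{sec:disc}

We have determined the critical biconical model at order $1/N^2$ for $3\le d<4$. This supplies the coefficient $\alpha_1$ left open in~\cite{SY}, and extends each exponent computed there by one order. The corrections are large near four dimensions, where \eqref{d4} is useful only for $N$ well above $100$. In three dimensions they are as small as those of the $O(N+1)$ model.

We have not computed the $1/N$ correction to the amplitude $a_\chi$. For $3<d<4$, our $\alpha_1$ is the coupling that was missing from the NLO thermal potential, and thermal sum-integrals remain to be evaluated. In $d=3$ one also needs the correction to $g$, which involves the five-point function of $\sigma$. The same NNLO sextic beta functions would decide how the conformal manifold of~\cite{CHRS} is lifted. We do not know whether the reflection of Section~\ref{sec:d3} survives at order $N^{-3}$, where that five-point function first enters $\beta_x$.

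\appendix

\section{The crossed diagram}\label{app:crossed}

Let $\lambda=\mu-1$. For a unit vector $z$, define
\begin{equation}
J(n_1,\dots,n_5)=\frac1{\pi^d}\int\frac{d^dz_1\,d^dz_2}{|z_1|^{2n_1}|z_1-z|^{2n_2}|z_2-z|^{2n_3}|z_2|^{2n_4}|z_1-z_2|^{2n_5}} .
\end{equation}
Lines $1$, $5$ and $3$ carry $\chi$ and have index $\lambda$. Lines $2$ and $4$ carry $\sigma$ and have index $\Delta$. A mass insertion multiplies a $\chi$ line of length $\ell$ by $-\frac14\tilde m^2e_2\ell^2$. The second term of \eqref{Ds} has index $\Delta/2$.

If $n_1+n_2+n_5=d$, the star-triangle and chain relations give
\begin{equation}\label{unique}
J=G(n_1)G(n_2)G(n_5)\,G(\mu+n_4-n_2)\,G(\mu+n_3-n_1)\,G(n_1+n_2-n_3-n_4).
\end{equation}
The regions $z_{1,2}\to0$ and $z_{1,2}\to z$ produce the poles
\begin{equation}\label{poles}
\frac{G(n_1)G(n_4)G(n_5)}{\Gamma(\mu)\,(d-n_1-n_4-n_5)},\qquad
\frac{G(n_2)G(n_3)G(n_5)}{\Gamma(\mu)\,(d-n_2-n_3-n_5)} .
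\end{equation}
Once these are subtracted, $J$ is regular. Following~\cite{VPH}, we may then shift the indices by $O(\delta)$ until \eqref{unique} applies, and correct for the change in \eqref{poles}.

We need three divergent integrals. With $\mathcal N=G(\lambda)^2G(2)/\Gamma(\mu)$, they are, up to $O(\delta)$,
\begin{equation}
\begin{aligned}
J_p&=J(\lambda,\Delta,\lambda,\Delta,\lambda)=\mathcal N\left(2/\delta+1-e_2\right),\\
J_m&=J(\lambda,\Delta,\lambda-1,\Delta,\lambda)=\mathcal N\left(1/\delta+e_1\right),\\
J_c&=J(\lambda,\Delta,\lambda,\tfrac\Delta2,\lambda)=\mathcal N\left(1/\delta+e_1+1-e_2\right).
\end{aligned}
\end{equation}
The shifted indices are, respectively,
\begin{equation*}
(\lambda,2,\lambda-\delta,\Delta,\lambda),\qquad(\lambda,2,\lambda-1,\Delta,\lambda),\qquad(\lambda,2,\lambda-\delta,1,\lambda).
\end{equation*}
At these points \eqref{unique} gives $2\mathcal N/\delta$ in the first case, and $\mathcal N(1/\delta+e_1)$ in the other two. In the first and third cases, the change in \eqref{poles} adds $\mathcal N(1-e_2)$.

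The mass insertion on the central line is finite. We write that line as the convolution of two lines of index $\lambda$, after which both $z_1$ and $z_2$ can be integrated with the star-triangle relation:
\begin{equation}
J_m'=J(\lambda,2,\lambda,2,\lambda-1)=\left[G(\lambda)^2G(2)\right]^2=\mathcal N(1+e_2).
\end{equation}
The Fourier transform in $z$ supplies the overall pole. The contributions to $\Gamma_p$, $\Gamma_m$ and $\Gamma_c$ are
\begin{equation}
\frac{r\hat w^2}{2\delta}(1+2e_0\delta)\frac{J_p}{\mathcal N},\qquad
\frac{r^2\hat w^2}{2\delta}\,\frac{2J_m+J_m'}{\mathcal N},\qquad
-\frac{2r\hat u\hat w}{3\delta}\,\frac{2J_c}{\mathcal N},
\end{equation}
as listed in Table~\ref{tab:graphs}.

\section{The three-leg term}\label{app:triple}

The diagrams with open lines only are the same for $\chi^n$ and for the $n$-th power of a complex probe field. Their sum is $\tau_{\rm open}\binom n3$, so it can be read off from the coefficient of $n^3$. That coefficient follows from the large-charge saddle point, as in~\cite{GH}.

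On $\mathbb R\times S^{d-1}$, with $\sigma$ normalized as in \eqref{action}, the energy of $n$ quanta in the lowest mode is the extremum over constant $\sigma$ of
\begin{equation}
n\sqrt{\lambda^2+\alpha\sigma}+\frac N2\sum_{\ell\ge0}d_\ell\sqrt{(\ell+\lambda)^2+\sigma},\qquad
d_\ell=\frac{\ell+\lambda}\lambda\,\frac{(2\lambda)_\ell}{\ell!}.
\end{equation}
Let $S_k=\sum_\ell d_\ell(\ell+\lambda)^{-k}$. Analytic continuation gives $S_1=0$. The $\sigma$-dependent part of the second term is then $N(-S_3\sigma^2/16+S_5\sigma^3/32+\dots)$, and the extremum is
\begin{equation}
n\lambda+\frac{n^2\alpha^2}{N\lambda^2S_3}+\frac{2n^3}{N^2\lambda^4S_3^2}\left(\lambda\frac{S_5}{S_3}\alpha^3-\frac{\alpha^4}\lambda\right)+\dots .
\end{equation}
To evaluate the sums, take the part odd in $\zeta$ of
\begin{equation*}
\sum_\ell\frac{(2\lambda)_\ell}{\ell!\,(\ell+\lambda+\zeta)}=\frac{\Gamma(\lambda+\zeta)\Gamma(1-2\lambda)}{\Gamma(1-\lambda+\zeta)} .
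\end{equation*}
This yields
\begin{equation}
S_3+S_5\zeta^2+\dots=\frac{\Gamma(1-2\lambda)\cos\pi\lambda}{\lambda}\;\Gamma(\lambda+\zeta)\Gamma(\lambda-\zeta)\,\frac{\sin\pi\zeta}{\pi\zeta}.
\end{equation}
Hence $S_5/S_3=R_1$ and $1/(\lambda^2S_3)=-r\gamma_1$. The $n^2$ term reproduces the exchange contribution $-2r\gamma\alpha^2$ per pair. The $n^3$ term gives the first term of \eqref{tau}. For $\alpha=1$ it is known~\cite{DM,GH}; what we need here is its division between $\alpha^3$ and $\alpha^4$.

\section{The $O(N)$ input}\label{app:data}

The result of~\cite{VPH} for $\nu=1/(d-\Delta)$, as quoted in~\cite{Gracey}, is
\begin{equation}
\nu=\frac{e_1}2\left[1+2(2\mu-1)e_2\gamma-2\mu e_2^2\,\mathcal B\,\gamma^2\right],
\end{equation}
where
\begin{multline}
\mathcal B=3\mu(8\mu-11)R_1-2\mu(2\mu-3)^2e_2\Omega-\frac{2(Q^2-4Q+1)}{\mu(\mu-1)}R_0\\
+4\mu^2-2\mu+34+8e_2+4e_1-3e_1^2+\frac{2e_1}{\mu^2}.
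\end{multline}
Our $\Omega$ is the combination $6R_1-R_2-R_3^2$ of~\cite{Gracey}, and $E=2\eta_2/\eta_1^2$. Comparison with \eqref{input} gives
\begin{equation}\label{P0}
P_0=-\mu(\mu-1)e_2\mathcal B-2(2\mu-1)Qe_2-QE .
\end{equation}

The coefficient $c$ of~\cite{GS} is the sum of a dressed $\phi$ triangle and two further skeleton diagrams. One consists of three triangles, and the other of a triangle and a crossed box. Relative to the leading term, these two contribute
\begin{equation}
W_3=2q(\mu-1)e_2^2\,\Omega\,\gamma,\qquad W_4=-9\mu(\mu-1)e_2R_1\,\gamma .
\end{equation}

The dressed triangle can be expressed through the normalized coefficient $C$ of $\langle\phi\phi\sigma\rangle$. To first order we may dress one vertex at a time. The amputated triangle is then $N$ times the cube of the coefficient of $\langle\phi\phi\sigma\rangle$ with its $\sigma$ leg amputated. Restoring the three legs with the star-triangle relation gives
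\begin{equation}\label{cC}
c=NC^3\,G(\tfrac\Delta2)^3\,G(d-\tfrac{3\Delta}2)\,(1+W_3+W_4).
\end{equation}
At the fixed point $x=1$, \eqref{oneloop} implies $C\,L(1-\bar\gamma_\phi,-\frac\Delta2)=-e^{-K\delta/2}\,y\,(1-e_0w)$. Together with \eqref{gchi}, this gives
\begin{equation}
C^2=\mu(\mu-1)e_2^2\,\bar\gamma_\phi(1+D\gamma),\qquad D=14e_2^2+17e_2+12-8\mu+e_1-\frac1\mu .
\end{equation}
Expanding \eqref{cC}, we find
\begin{equation}
F=E+\frac32D+6Qe_2\left(R_0+1-2e_2-\frac1{2\mu-3}\right)+\frac{W_3+W_4}\gamma,
\end{equation}
which is \eqref{F}. Equation \eqref{P1} is $P_1=P_0-qF$, with $P_0$ from \eqref{P0}. Both $\Omega$ and $R_0$ cancel in this difference.

The expression for $c$ has the required limits. As $d\to4$, it gives the free value $\sqrt{8/N}$. As $d\to2$, it is proportional to $(N-1)^{-1/2}$, as for $N-1$ free Goldstone bosons. As $d\to6$, $F\gamma\to140/N$, in agreement with the ratio $6(1+140/N)$ of the two cubic couplings in~\cite{FGKT}.

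\section{Conversion from $x$ to $\alpha$}\label{app:scheme}

The NLO effective potential of~\cite{SY} is an integral with a sharp cutoff $\Lambda$ on the momentum of the $\sigma$ line. The fields are normalized there so that $\Gamma_p=1$ at $p=\Lambda$. We take these two conditions as the definition of $\alpha$.

At a fixed point, the ratio of $y_0\Gamma_s/\Gamma_p$ on a $\chi$ line to the same quantity on a $\phi$ line does not depend on the scheme. In minimal subtraction, \eqref{oneloop} gives
\begin{equation}
y\,(1-e_0w)\ \propto\ x\left[1-\left(e_0+\tfrac a2\right)\gamma x^2\right].
\end{equation}
To pass to the cutoff scheme, we divide each term of \eqref{one} by the $\delta$ dependence of the momentum-space $\sigma$ amplitude, which is $G(\Delta)/G(2)$ or $G(\frac\Delta2)/G(1)$. We then replace $p^{-n\delta}/(n\delta)$ by $\ln(\Lambda/p)$. At $p=\Lambda$ this leaves
\begin{equation}
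\alpha\,(1+rfw-e_1u)=\alpha\left[1+rf\gamma\alpha^2+2qe_1e_2\gamma\alpha\right].
\end{equation}
We normalize both expressions by their values at $x=\alpha=1$ and equate them:
\begin{equation}
\alpha=x\left[1-\gamma\left(e_0+\tfrac a2+rf\right)(x^2-1)-2qe_1e_2\gamma\,(x-1)\right].
\end{equation}
At $x=-Q$ we have $q(x-1)=1-Q^2$. Since $e_0+rf-2e_1e_2=-a$, it follows that $\alpha_*=x_*[1+\frac12a\gamma(Q^2-1)]$, which is \eqref{alpha1}.

\end{document}
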